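\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof.}\space}{\hfill $\Diamond$\par\medskip}

\newcommand*{\E}{\mathbb{E}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}

\title{On the growth rate of multicolour quasi-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R^*_c(k;q)$ be the least $n$ such that every $q$-colouring of the edges of $K_n$ has a monochromatic subgraph on $k$ vertices with minimum degree at least $c(k-1)$. We show that, for large $k$, the quantity $\ln R^*_c(k;q)$ has order $\frac{c}{1-c}\,k\ln(cq)$, uniformly over all $q$ and all $2/q\le c\le 1-q^{-1+\eps}$. Thus the random colouring misses the true exponent by a factor of order $1/(1-c)$, while a Gaussian geometric colouring attains it. We also show that the $q$-colour Ramsey number of the complete $r$-partite graph with large parts of size $t$ is $q^{\Theta(r^2t)}$, uniformly over $2\le r\le q^{1-\eps}$.
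\end{abstract}

\section{Introduction}

The $q$-colour Ramsey number $R(H;q)$ of a graph $H$ is the least $n$ such that every $q$-colouring of the edges of $K_n$ contains a monochromatic copy of $H$. Two classical arguments bound it when $H=K_k$. A uniformly random colouring shows that $\ln R(K_k;q)$ is at least of order $k\ln q$, and the neighbourhood-chasing argument of Erd\H{o}s and Szekeres~\cite{ErSz35} shows that it is at most $qk\ln q$.

Erd\H{o}s and Pach~\cite{ErPa83} placed the clique at the end of a spectrum of problems in which one asks only for high minimum degree. For $c\in[0,1]$, the \emph{(fixed) quasi-Ramsey number} $R^*_c(k;q)$ is the least $n$ such that every $q$-colouring of the edges of $K_n$ has a monochromatic subgraph on exactly $k$ vertices with minimum degree at least $c(k-1)$. For two colours, the growth in $k$ changes from linear to exponential as $c$ passes $1/2$. This transition was examined by Kang, Pach, Patel and Regts~\cite{KPPR15}, and Kang, Long, Patel and Regts~\cite{KLPR17} proved that $R^*_{1/2}(k;2)=O(k\ln k)$. Kang, Patel and Regts~\cite{KPR19} found the same transition at $c=1/q$ for $q$ colours. They pointed out, in the more general setting of hypergraphs, how little is known between that point and $c=1$.

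In this long stretch of the spectrum, the two classical arguments bound the exponent by $ck\ln(cq)$ from below and $qk\ln q$ from above, up to constant factors. Our main result shows that in general neither is correct, and identifies the function that is.

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that, if $q\ge3$, $2/q\le c\le 1-1/q$ and $k$ is large enough in terms of $q$ and $c$, then
\[
\frac1C\cdot\frac{ck}{1-c}\,\ln\bigl(2c(1-c)q\bigr)\;\le\;\ln R^*_c(k;q)\;\le\; C\cdot\frac{ck}{1-c}\,\ln(cq).
\]
In particular, the two bounds differ by a factor $O(1/\eps)$ whenever $c\le 1-q^{-1+\eps}$.
\end{theorem}

For fixed $c<1$, then, the exponent is only logarithmic in the number of colours. However, it exceeds the exponent of the random colouring by a factor of order $1/(1-c)$.

The same phenomenon occurs for ordinary Ramsey numbers. Write $K_r(t)$ for the complete $r$-partite graph with parts of size $t$.

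\begin{theorem}\label{thm:multipartite}
There is an absolute constant $C>0$ such that, if $q\ge 4$, $2\le r\le q$ and $t$ is large enough in terms of $q$ and $r$, then
\[
(2q/r)^{r^2t/C}\le R(K_r(t);q)\le q^{Cr^2t}.
\]
The upper bound holds for all $q,r\ge2$.
\end{theorem}

Every graph with $k$ vertices and chromatic number $r$ is a subgraph of $K_{2r}(\lceil k/r\rceil)$. So, for $2\le r\le q^{1-\eps}$ and large $k$, the largest $q$-colour Ramsey number of such a graph is $q^{\Theta(rk)}$.

The case $r=2$ of Theorem~\ref{thm:multipartite} is classical~\cite{ChGr75}. Gir\~ao, Hunter and Wigderson~\cite{GHW25} proved a bound of the form $q^{O_H(t)}$ for large blow-ups of any fixed triangle-free graph $H$, and conjectured the case $r=3$ of our upper bound. Their approach goes through Nikiforov's theorem~\cite{Nik08} on blow-ups in graphs with many cliques, for which the bounds in~\cite{FLW21,FWZ26} are polynomial in the clique density. The main point of Theorem~\ref{thm:multipartite} is the exact order of the exponent in $r$. The random colouring suggests $rt\ln q$, and we know of no earlier lower bound of larger order for large $t$.

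There are three steps. In Section~\ref{sec:aux} we find a large complete multipartite subgraph in any graph with many cliques, by maximising an $L^p$ form of the clique count with $p$ close to $1$. In Section~\ref{sec:gauss} we give the geometric colouring. In Section~\ref{sec:proof} we combine these with some simpler arguments for small $c$. Positive semidefiniteness drives both bounds. In the colouring, it forces the few missing pairs of a dense set to have very large inner products. In the embedding, it turns an upper bound on the correlation between neighbourhoods into a lower bound.

\section{An auxiliary result via hypercontractivity}\label{sec:aux}

The upper bounds rest on the following result of Nikiforov type. It is essential for us that the constant $5000$ does not depend on $h$, and we give up half of the parts to achieve this.

\begin{theorem}\label{thm:blowup}
Let $h\ge2$, $0<\gamma\le1$ and $L:=h^2+\ln(1/\gamma)$, and let $t$ be large enough in terms of $h$ and $\gamma$. Let $V_1,\dots,V_h$ be disjoint sets of vertices in a graph $G$, each of size at least $n\ge e^{5000Lt}$. If at least a proportion $\gamma$ of the tuples in $V_1\times\dots\times V_h$ form cliques, then $G$ contains $K_{\lceil h/2\rceil}(t)$.
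\end{theorem}

As in~\cite{FWZ26}, the subgraph is built one vertex at a time. Before each step we optimise a penalised density, which plays the role that skew discrepancy plays in~\cite{KLPR17}. The passage between norm inequalities and entropy goes back to Ahlswede and G\'acs~\cite{AhGa76}. The use of nonnegative moments in Lemma~\ref{lem:twosided} is inspired by the work of Kelley, Lovett and Meka~\cite{KeMe23,KLM24} and of Balister et al.~\cite{BBC24}.

For probability measures $P$ and $Q$ on a finite set, let $\KL(P\|Q):=\E_P\ln(P/Q)$. If $F\ge0$ is positive on the support of $P$, then Jensen's inequality gives
\begin{equation}\label{eq:DV}
\E_P\ln F\le \KL(P\|Q)+\ln\E_QF.
\end{equation}

Set $M:=150ht$, which is even, and $p:=1+1/M$. In this section $M$ is large, and the constants implicit in $O(\cdot)$ depend only on $h$ and $\gamma$. Let $\pi_i$ be the uniform measure on $V_i$ and let $\pi:=\prod_i\pi_i$. For a nonempty set $\Omega\subseteq V_1\times\dots\times V_h$ of cliques, define $\Phi(\Omega)$ by
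\begin{equation}\label{eq:Phi}
e^{-\Phi(\Omega)}:=\max\Bigl\{\E_{\pi}\Bigl[1_\Omega(x)\prod_{i=1}^h f_i(x_i)\Bigr]\;:\; f_i\ge0,\ \|f_i\|_{L^p(\pi_i)}=1\Bigr\}.
\end{equation}
Note that $0\le\Phi(\Omega)\le\ln(1/\pi(\Omega))$.

For the next three lemmas, fix $\Omega$ with $\Phi:=\Phi(\Omega)\le 2L$, and fix maximisers $f_1,\dots,f_h$. Define probability measures
\[
\mu(x):=e^{\Phi}\,1_\Omega(x)\,\pi(x)\prod_i f_i(x_i),\qquad \nu_i:=f_i^{\,p}\,\pi_i,\qquad \nu:=\prod_i\nu_i .
\]
Unless stated otherwise, variables in $V_i$ are drawn independently from $\nu_i$, and norms refer to these measures. For $i\ne j$, let $\mu_{ij}$ be the law of $(x_i,x_j)$ under $\mu$, and put
\[
K_{ij}(a,b):=\frac{\mu_{ij}(a,b)}{\nu_i(a)\nu_j(b)},\qquad I_{ij}:=\KL(\mu_{ij}\|\nu_i\times\nu_j),\qquad H_{ij}(a):=M\ln\|K_{ij}(a,\cdot)\|_p .
\]
Since $\Omega$ consists of cliques, $K_{ij}(a,b)>0$ only if $ab$ is an edge of $G$.

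\begin{lemma}\label{lem:opt}
The following statements hold.
\begin{enumerate}
\item[(a)] $\E_\mu\prod_i g_i(x_i)\le\prod_i\|g_i\|_p$ for all $g_1,\dots,g_h\ge0$.
\item[(b)] The $i$th marginal of $\mu$ is $\nu_i$. In particular, $\E_bK_{ij}(a,b)=1$ and $H_{ij}\ge0$.
\item[(c)] The density $\rho:=\mu/\nu$ satisfies $\|\rho\|_2\le e^\Phi$, and hence $\|K_{ij}\|_2\le e^\Phi$.
\item[(d)] $\sum_i\KL(\nu_i\|\pi_i)\le(M+1)\Phi$ and $\sum_{i<j}I_{ij}\le2\Phi$.
\item[(e)] $\E\, e^{H_{ij}}\le e^{2\Phi}$ and $\E H_{ij}\le I_{ij}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), test~\eqref{eq:Phi} with the functions $f_ig_i$, suitably normalised. For (b), apply (a) with $g_i=1+\eps u$ and all other functions equal to $1$, and let $\eps\to0$ from both sides. This gives $\E_\mu u(x_i)=\E_{\nu_i}u$ for every $u$.

On the support of $\nu$ we have $\rho=e^\Phi1_\Omega\prod_if_i^{-1/M}$. Also $\E_{\nu_i}f_i^{-2/M}=\E_{\pi_i}f_i^{1-1/M}\le1$. This proves (c), because $K_{ij}$ is a conditional expectation of $\rho$.

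Taking the $\mu$-average of $\ln\rho$, and using $\KL(\nu_i\|\pi_i)=p\,\E_{\nu_i}\ln f_i$, we obtain
\begin{equation}\label{eq:split}
\KL(\mu\|\nu)+\frac1{M+1}\sum_i\KL(\nu_i\|\pi_i)=\Phi .
\end{equation}
The first half of (d) follows. For the second, let $P_j$ be the law of $(x_1,\dots,x_j)$ under $\mu$. For $j\ge2$, put $Q_j:=P_{j-1}\times\nu_j$ and $F_j:=\prod_{i<j}K_{ij}(x_i,x_j)^{1/p}$. Applying (a) for each fixed $x_j$ shows that $\E_{Q_j}F_j\le1$. So~\eqref{eq:DV} gives
\[
\frac1p\sum_{i=1}^{j-1}I_{ij}\le\KL(P_j\|Q_j).
\]
The right-hand sides sum to $\KL(\mu\|\nu)$, which is at most $\Phi$ by~\eqref{eq:split}.

For (e), write $\kappa:=K_{ij}(a,\cdot)$, which is a probability density. Jensen's inequality gives $\E\kappa^p\le(\E\kappa^2)^{1/M}$. Hence $e^{H_{ij}(a)}\le\E\kappa^2$, and the first bound follows from (c). Next, the inequality $e^u-1\le u+u^2\max\{1,e^u\}$ gives
\[
H_{ij}(a)\le M(\E\kappa^p-1)\le\E[\kappa\ln\kappa]+\frac1M\,\E\bigl[\kappa\ln^2\kappa\cdot\max\{1,\sqrt\kappa\}\bigr]\le \E[\kappa\ln\kappa]+\frac3M\bigl(1+\E\kappa^2\bigr).
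\]
Averaging over $a$ and using (c), we find that $\E H_{ij}\le I_{ij}+O(1/M)$.
\end{proof}

Part (a) says that two neighbourhoods rarely overlap much more than expected. We need to know that they rarely overlap much less. For $i,l\ne j$, where $i=l$ is allowed, define
\[
Y_{il}^j(a,b):=\E_{z\sim\nu_j}\bigl[(K_{ij}(a,z)-1)(K_{lj}(b,z)-1)\bigr],\qquad a\in V_i,\ b\in V_l .
\]

\begin{lemma}\label{lem:twosided}
The function $Y=Y^j_{il}$ satisfies
\[
\E_{a,b}\Bigl[e^{-H_{ij}(a)-H_{lj}(b)}\,(1+|Y(a,b)|)^M\Bigr]\le2\qquad\text{and}\qquad\|Y\|_{2h}=O(1/M).
\]
\end{lemma}

\begin{proof}
The exponent conjugate to $p$ is $M+1$. By Lemma~\ref{lem:opt}(a) and duality, we therefore have $\|\E_zK_{ij}(\cdot,z)g(z)\|_{M+1}\le\|g\|_p$ for every $g\ge0$. Taking $g=K_{ij}(a,\cdot)$ gives
\begin{equation}\label{eq:moment}
\E_{a'}\bigl(1+Y^j_{ii}(a,a')\bigr)^M\le e^{H_{ij}(a)}.
\end{equation}
Given a weight $w_i:V_i\to[0,1]$ and $0\le m\le M$, define
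\[
\xi_{i,m}:=\E_a\bigl[w_i(a)\,(K_{ij}(a,\cdot)-1)^{\otimes m}\bigr]\in L^2(\nu_j^m).
\]
Define $\xi_{l,m}$ from a weight $w_l$ in the same way. Then $\E[w_i(a)w_l(b)Y(a,b)^m]=\langle\xi_{i,m},\xi_{l,m}\rangle$. By the binomial theorem and~\eqref{eq:moment},
\begin{equation}\label{eq:binom}
\sum_{m=0}^M\binom Mm\|\xi_{i,m}\|_2^2=\E\bigl[w_i(a)w_i(a')(1+Y^j_{ii}(a,a'))^M\bigr]\le\E\bigl[w_i\,e^{H_{ij}}\bigr],
\end{equation}
and likewise for $l$.

First take $w_i=e^{-H_{ij}}$ and $w_l=e^{-H_{lj}}$. By~\eqref{eq:binom} and the Cauchy--Schwarz inequality, $\E[w_iw_l(1\pm Y)^M]\le1$ for both choices of sign. As $M$ is even, $(1+|Y|)^M\le(1+Y)^M+(1-Y)^M$, and the first assertion follows.

Now take both weights equal to $1$, and keep only the term $m=2h$ in~\eqref{eq:binom}. Together with Lemma~\ref{lem:opt}(e), this gives $\E Y^{2h}\le e^{2\Phi}/\binom M{2h}$, which is the second assertion.
\end{proof}

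We can now bound the cost of embedding one vertex. For $v$ in the support of $\nu_i$, let $\Omega_v$ be the set of $x\in\Omega$ such that $x_j$ is adjacent to $v$ for all $j\ne i$. Write $I_i:=\sum_{j\ne i}I_{ij}$.

\begin{lemma}\label{lem:step}
For each $i$ there is a function $\Delta_i\ge0$ on the support of $\nu_i$ such that
\[
\E\Delta_i\le\frac{2hI_i+4\Phi+3h^2}{M},
\]
and such that, whenever $\Delta_i(v)\le1$, the set $\Omega_v$ is nonempty and $\Phi(\Omega_v)\le\Phi+\Delta_i(v)$.
\end{lemma}

\begin{proof}
Put
\[
Z(v):=\E_\mu\prod_{j\ne i}K_{ij}(v,x_j)\qquad\text{and}\qquad\Delta_i(v):=2|Z(v)-1|+\frac1M\sum_{j\ne i}H_{ij}(v).
\]
Suppose that $\Delta_i(v)\le1$. Then $|Z(v)-1|\le1/2$, so $\Omega_v$ is nonempty and $-\ln Z(v)\le2|Z(v)-1|$. Test the definition of $\Phi(\Omega_v)$ with $f_i$ and with the functions $f_jK_{ij}(v,\cdot)$ for $j\ne i$. This gives
\[
\Phi(\Omega_v)\le\Phi-\ln Z(v)+\frac1M\sum_{j\ne i}H_{ij}(v)\le\Phi+\Delta_i(v).
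\]

It remains to estimate $\E\Delta_i$. For $J\subseteq[h]\setminus\{i\}$, let $T_J(v):=\E_\mu\prod_{j\in J}(K_{ij}(v,x_j)-1)$. These terms vanish when $|J|=1$, so $Z-1=\sum_{|J|\ge2}T_J$.

\begin{claim}\label{claim:triangle}
If $J=\{j,l\}$, then $\E|T_J|\le(I_{ij}+I_{il}+I_{jl}+3)/M+O(M^{-2})$.
\end{claim}
\begin{claimproof}
Write $Y=Y^j_{il}$. Averaging over $x_j$ first, and noting that $\E_bY(v,b)=0$, we see that
\[
T_J(v)=\E_b\bigl[(K_{il}(v,b)-1)Y(v,b)\bigr]=\E_b\bigl[K_{il}(v,b)Y(v,b)\bigr].
\]
Thus $\E|T_J|\le\E_{\mu_{il}}|Y|$. Apply~\eqref{eq:DV} with $P=\mu_{il}$, $Q=\nu_i\times\nu_l$ and $F=e^{-H_{ij}-H_{lj}}(1+|Y|)^M$. By Lemmas~\ref{lem:twosided} and~\ref{lem:opt}(e),
\[
M\,\E_{\mu_{il}}\ln(1+|Y|)\le I_{il}+\E H_{ij}+\E H_{lj}+\ln2\le I_{ij}+I_{il}+I_{jl}+3.
\]
Finally, $|Y|\le\ln(1+|Y|)+Y^2/2$ and $\E_{\mu_{il}}Y^2\le\|K_{il}\|_2\|Y\|_4^2=O(M^{-2})$.
\end{claimproof}

\begin{claim}\label{claim:higher}
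If $|J|\ge3$, then $\E|T_J|=O(M^{-3/2})$.
\end{claim}
\begin{claimproof}
Let $\sigma(v)$ be the sign of $T_J(v)$, and let $U(x):=\E_v[\sigma(v)\prod_{j\in J}(K_{ij}(v,x_j)-1)]$. Then $\E|T_J|=\E_\nu[\rho U]\le e^\Phi\|U\|_2$. By H\"older's inequality and Lemma~\ref{lem:twosided},
\[
\|U\|_2^2=\E_{v,v'}\Bigl[\sigma(v)\sigma(v')\prod_{j\in J}Y^j_{ii}(v,v')\Bigr]\le\prod_{j\in J}\|Y^j_{ii}\|_{|J|}=O(M^{-3}).
\]
The claim follows.
\end{claimproof}

Summing over $J$ and using Lemma~\ref{lem:opt}(d) and (e), we conclude that
\[
M\,\E\Delta_i\le2\Bigl((h-2)I_i+2\Phi+3\binom{h-1}2\Bigr)+I_i+(h-1)+O(M^{-1/2}).
\]
This is at most $2hI_i+4\Phi+3h^2$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We grow sets $S_i\subseteq V_i$, initially empty, and shrink a set $\Omega$, initially consisting of all cliques in $V_1\times\dots\times V_h$. Call $S_i$ \emph{full} if $|S_i|=t$. We maintain three properties:
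\begin{itemize}
\item the sets $S_i$ are pairwise completely joined;
\item for every $x\in\Omega$ and $i\ne j$, the vertex $x_j$ is adjacent to all of $S_i$;
\item after $s$ steps, $\Phi(\Omega)\le\ln(1/\gamma)+sL/(ht)$.
\end{itemize}
Each step adds one vertex to a set that is not full. So there are at most $ht$ steps, and $\Phi(\Omega)\le2L$ throughout. We stop as soon as at least $h/2$ sets are full, since we then have the desired subgraph.

Suppose that fewer than $h/2$ sets are full. By Lemma~\ref{lem:opt}(d), we have $\sum_iI_i\le8L$ and $\sum_i\KL(\nu_i\|\pi_i)\le4ML$. Each of the two inequalities
\[
I_i\le\frac{32L}h,\qquad \KL(\nu_i\|\pi_i)\le\frac{16ML}h=2400Lt
\]
therefore fails for fewer than $h/4$ indices. Choose $i$ such that both hold and $S_i$ is not full.

Lemma~\ref{lem:step} gives $\E\Delta_i\le75L/M$. By Markov's inequality, the vertices $v$ with $\Delta_i(v)\le150L/M=L/(ht)$ have $\nu_i$-measure at least $1/2$. On the other hand, apply~\eqref{eq:DV} with $P=\nu_i$ and $Q=\pi_i$, and with $F$ equal to $n/t$ on $S_i$ and to $1$ elsewhere. This gives
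\[
\nu_i(S_i)\le\frac{2400Lt+\ln2}{\ln(n/t)}<\frac12 .
\]
So some $v\notin S_i$ in the support of $\nu_i$ has $\Delta_i(v)\le L/(ht)\le1$.

Add $v$ to $S_i$ and replace $\Omega$ by $\Omega_v$. The first property persists because $v$ is the $i$th coordinate of a member of the old $\Omega$. The second holds by the definition of $\Omega_v$, and the third by Lemma~\ref{lem:step}.
\end{proof}

\section{Colourings without dense sets via Gaussian vectors}\label{sec:gauss}

This section supplies the factor $1/(1-c)$ in the lower bound.

\begin{theorem}\label{thm:gauss}
If $1/q\le\delta\le10^{-7}$ and $k$ is large enough in terms of $q$ and $\delta$, then
\[
\ln R^*_{1-\delta}(k;q)\ge10^{-7}\cdot\frac k\delta\Bigl(1+\frac12\ln(\delta q)\Bigr).
\]
\end{theorem}

We overlay $q-1$ independent random geometric graphs and keep one colour for the uncovered pairs. Overlaying of this kind was used by Alon and R\"odl~\cite{AlRo05} and by Sawin~\cite{Saw22}. Random geometric graphs in dimension of order $k^2$ were brought to Ramsey numbers by Ma, Shen and Xie~\cite{MSX25}, and the Gaussian model is that of Hunter, Milojevi\'c and Sudakov~\cite{HMS25}. The two ideas were combined in~\cite{ALM26,CaPo26} to improve the constant in the exponent for cliques.

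Our mechanism is different. We choose the dimension so small that a geometric colour class has no clique of order $k$ at all. In a near-clique, the few missing pairs must then compensate for all the others. Their inner products are on average about $1/\delta$ times as large as the threshold that defines an edge, and this is very unlikely.

We shall use the following standard estimate.

\begin{lemma}[Theorem~II.13 of~\cite{DaSz01}]\label{lem:DS}
Let $m\le d$ and $u\ge0$. With probability at least $1-2e^{-u^2/2}$, every singular value of a $d\times m$ matrix with independent standard normal entries lies within $\sqrt m+u$ of $\sqrt d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Define $\theta\ge1$ by $\theta^2=1+\frac12\ln(\delta q)$, and put $\Lambda:=\theta^2/\delta\ge10^7$. Let $p$ now denote the probability that a standard normal variable is at most $-\theta$. Then
\[
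p\ge\frac{e^{-(\theta+1)^2/2}}{\sqrt{2\pi}}\ge\frac{e^{-\theta^2-1}}{\sqrt{2\pi}}\ge\frac1{20\sqrt{\delta q}}.
\]
Since $\sqrt{\delta q}\ge\theta^2$, it follows that
\begin{equation}\label{eq:pq}
(q-1)p\ge\Lambda/40 .
\end{equation}

Choose an integer $d$ with $\theta k/20\le\sqrt d\le\theta k/16$, and let $n:=\lfloor\exp(10^{-7}\Lambda k)\rfloor$. Give each vertex $x$ of $K_n$ independent standard Gaussian vectors $x^1,\dots,x^{q-1}\in\R^d$, and set
\[
g_i(x,y):=\langle x^i,y^i\rangle/\sqrt d .
\]
Colour $xy$ with the least $i<q$ such that $g_i(x,y)\le-\theta$, and with colour $q$ if there is no such $i$.

Fix a set $S$ of $k$ vertices. Let $B_i$ be the event that colour $i$ has minimum degree at least $(1-\delta)(k-1)$ on $S$.

\begin{claim}\label{claim:geo}
For $i<q$, we have $\Pr(B_i)\le e^{-kd/8}+2^{k^2/2}e^{-\Lambda k^2/400}$.
\end{claim}
\begin{claimproof}
By the Chernoff bound for the $\chi^2$ distribution, $\sum_{x\in S}|x^i|^2\le2kd$ except with probability at most $e^{-kd/8}$. Assume this inequality holds. Since $|\sum_{x\in S}x^i|^2\ge0$, we obtain
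\[
\sum_{\{x,y\}\subseteq S}g_i(x,y)\ge-k\sqrt d\ge-\theta k^2/16 .
\]
If $B_i$ occurs, then at least $k^2/5$ of the terms are at most $-\theta$ on account of having colour $i$. The pairs of other colours form a graph $F$ on $S$ with maximum degree at most $\delta k$, and
\begin{equation}\label{eq:F}
\sum_{xy\in F}g_i(x,y)\ge\Bigl(\frac15-\frac1{16}\Bigr)\theta k^2\ge\frac{\theta k^2}8 .
\end{equation}

There are at most $2^{k^2/2}$ possible graphs $F$. Fix one, and let its adjacency matrix $A$ have eigenvalues $\lambda_1,\dots,\lambda_k$. The sum in~\eqref{eq:F} equals $\frac1{2\sqrt d}\sum_{l=1}^dz_l^{\mathsf T}Az_l$, where the $z_l\in\R^S$ are independent standard Gaussian vectors. Put $s:=\theta/(40\delta)$. As $|\lambda_j|\le\delta k$, we have $|s\lambda_j/\sqrt d|\le1/2$. Using $-\ln(1-u)\le u+u^2$ for $|u|\le1/2$, together with $\tr A=0$, we find that
\[
\E\exp\Bigl(s\sum_{xy\in F}g_i(x,y)\Bigr)=\prod_{j=1}^k\Bigl(1-\frac{s\lambda_j}{\sqrt d}\Bigr)^{-d/2}\le e^{s^2\tr(A^2)/2}\le e^{s^2\delta k^2/2}.
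\]
So~\eqref{eq:F} has probability at most $\exp(-\Lambda k^2/320+\Lambda k^2/3200)\le e^{-\Lambda k^2/400}$.
\end{claimproof}

\begin{claim}\label{claim:left}
We have $\Pr(B_q)\le2^{k^2/4}\exp(-\Lambda k^2/(4\cdot10^6))$.
\end{claim}
\begin{claimproof}
Fix a partition $S=X\cup X'$ with $|X|=\lfloor k/2\rfloor$, and put $m:=\lceil k/4\rceil$. If $B_q$ occurs, then there are $m$-element sets $X_y\subseteq X$, one for each $y\in X'$, such that for every $i<q$,
\begin{equation}\label{eq:left}
g_i(x,y)>-\theta\qquad\text{for all }y\in X'\text{ and }x\in X_y .
\end{equation}
There are at most $2^{k^2/4}$ choices of these sets. For a fixed choice, the events~\eqref{eq:left} are independent for different $i$. By~\eqref{eq:pq}, it suffices to show that each has probability at most $\exp(-pk^2/10^5)$.

Fix $i$, and put $\Sigma:=(\langle x^i,\tilde x^i\rangle/d)_{x,\tilde x\in X}$ and $\eta:=\sqrt{p/2}$. Apply Lemma~\ref{lem:DS} with $u=\eta\sqrt d/6$, which exceeds $\sqrt k$ for large $k$. All eigenvalues of $\Sigma$ lie in $[1-\eta,1+\eta]$, except with probability at most
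\[
2e^{-\eta^2d/72}\le2e^{-pk^2/57600}.
\]
Condition on vectors $(x^i)_{x\in X}$ for which the eigenvalues lie in this interval.

The vectors $(g_i(x,y))_{x\in X_y}$, for $y\in X'$, are now independent centred Gaussian vectors. The covariance matrix of each is a principal submatrix of $\Sigma$, so its eigenvalues $\sigma_1,\dots,\sigma_m$ also lie in $[1-\eta,1+\eta]$. Under the standard Gaussian measure on $\R^m$, the density of such a vector relative to that measure has second moment
\[
\prod_{j=1}^m\bigl(1-(\sigma_j-1)^2\bigr)^{-1/2}\le e^{\eta^2m}.
\]
By the Cauchy--Schwarz inequality, the probability that all $m$ coordinates exceed $-\theta$ is at most $(1-p)^{m/2}e^{\eta^2m/2}\le e^{-pk/16}$. Hence~\eqref{eq:left} has probability at most
\[
2e^{-pk^2/57600}+e^{-pk^2/32}\le e^{-pk^2/10^5}
\]
for large $k$, as required.
\end{claimproof}

Recall that $\Lambda\ge10^7$ and $kd\ge k^3/400$. The two claims therefore give $\Pr(B_i)\le\exp(-\Lambda k^2/(5\cdot10^6))$ for every $i\in[q]$, provided $k$ is large. There are at most $qn^k\le q\exp(\Lambda k^2/10^7)$ choices of a colour and a set $S$. So with positive probability none of these events occurs, and $R^*_{1-\delta}(k;q)>n$.
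\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

To apply Theorem~\ref{thm:blowup}, we need a colour that is rich in cliques on some linear-sized sets. This is provided by the following result of Gir\~ao, Hunter and Wigderson.

\begin{lemma}[Section~4 of~\cite{GHW25}]\label{lem:GHW}
For all $q,h\ge2$ there is $\eta>0$ with the following property. If $N\ge1/\eta$, then every $q$-colouring of the edges of $K_N$ has a colour and disjoint sets $V_1,\dots,V_h$, each of size at least $\eta N$, such that at least a proportion $(2q)^{-\binom h2}$ of the tuples in $V_1\times\dots\times V_h$ form cliques in that colour.
\end{lemma}

Take $h=2r$ and $\gamma=(2q)^{-\binom h2}$, so that $L\le4r^2+2r^2\ln(2q)\le10r^2\ln q$. Lemma~\ref{lem:GHW} and Theorem~\ref{thm:blowup} show that, for all $q,r\ge2$ and all large $t$,
\begin{equation}\label{eq:upper}
R(K_r(t);q)\le\bigl\lceil\eta^{-1}q^{50000r^2t}\bigr\rceil\le q^{60000r^2t}.
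\end{equation}

For small $c$ we use bipartite subgraphs instead, following K\H{o}v\'ari, S\'os and Tur\'an.

\begin{lemma}\label{lem:sparse}
Let $2/q\le c\le1/10$, let $k$ be large enough, and let $n\ge(36cq)^{20ck}$. Then every graph on $n$ vertices with at least $n^2/(4q)$ edges has a nonempty subgraph on at most $2k$ vertices with minimum degree at least $4ck$.
\end{lemma}

\begin{proof}
At least $n/(4q)$ vertices have degree at least $n/(4q)$. Put $s:=\lceil8ck\rceil\le9ck$, and choose vertices $x_1,\dots,x_k$ independently and uniformly. A vertex of degree at least $n/(4q)$ is adjacent to $x_j$ for at least $s$ indices $j$ with probability at least
\[
\binom ks(4q)^{-s}\Bigl(1-\frac1{4q}\Bigr)^k\ge(36cq)^{-9ck}e^{-ck}\ge(36cq)^{-10ck}\ge n^{-1/2}.
\]
The $x_j$ are distinct except with probability at most $k^2/n$. So there is a $k$-set $X$ such that at least $\frac n{4q}(n^{-1/2}-k^2/n)\ge2k$ vertices have $s$ or more neighbours in $X$. Adding $k$ of these vertices from outside $X$, we obtain a graph with $2k$ vertices and at least $8ck^2$ edges. Repeatedly deleting vertices of degree less than $4ck$ leaves the required subgraph.
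\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the upper bound. Suppose first that $c\ge1/10$, and let $r:=\lceil2/(1-c)\rceil$ and $t:=\lceil k/r\rceil$. Any $k$ vertices of $K_r(t)$ induce a subgraph with minimum degree at least $k-t$, and this is at least $ck$ for large $k$. Thus~\eqref{eq:upper} gives
\[
\ln R^*_c(k;q)=O\Bigl(\frac{k\ln q}{1-c}\Bigr),
\]
with an absolute implied constant. This suffices, since $c\ge1/10$ and $cq\ge2$ imply $\ln q\le5\ln(cq)$.

Now suppose that $c<1/10$, and let $N:=\lceil(36cq)^{20ck}\rceil+k$. Note that $\ln N=O(ck\ln(cq))$. In any $q$-colouring of the edges of $K_N$, consider the graph of the most frequent colour. It satisfies the hypotheses of Lemma~\ref{lem:sparse} even after fewer than $k$ vertices have been deleted. We may therefore extract vertex-disjoint subgraphs from it until their union $U$ has at least $k$ vertices. Then $|U|<3k$, and $U$ has minimum degree at least $4ck$.

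Choose a $k$-subset of $U$ uniformly at random. Each vertex of $U$ has at least $4ck/3$ neighbours in it in expectation. By Hoeffding's inequality for sampling without replacement, all of them have at least $ck$ neighbours in it with probability at least $1-3ke^{-2c^2k/9}$, which is positive for large $k$. Hence $R^*_c(k;q)\le N$.

We turn to the lower bound. If $1-c\le10^{-7}$, it follows from Theorem~\ref{thm:gauss} with $\delta=1-c$, because $1+\frac12\ln(\delta q)\ge\frac12\ln(2c(1-c)q)$.

Otherwise, colour the edges of $K_n$ independently and uniformly. By the Chernoff bound, a given $k$-set spans at least $c\binom k2$ edges of a given colour with probability at most $e^{-D\binom k2}$, where
\[
D:=c\ln(cq)-c+\frac1q\ge\frac14c\ln(cq).
\]
The last inequality uses $cq\ge2$. A union bound now shows that $\ln R^*_c(k;q)\ge\frac1{10}ck\ln(cq)$ for large $k$. This is enough, since $1/(1-c)<10^7$ and $\ln(2c(1-c)q)\le2\ln(cq)$.
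\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multipartite}]
The upper bound is~\eqref{eq:upper}. For the lower bound, put $c:=1-1/r$ and $k:=rt$, so that $2/q\le c\le1-1/q$. The graph $K_r(t)$ has minimum degree $ck$, and hence $R(K_r(t);q)\ge R^*_c(k;q)$. We have $ck/(1-c)\ge r^2t/2$. Checking the cases $r=2$ and $r\ge3$ separately, we also have $2c(1-c)q\ge(2q/r)^{2/5}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:blowup} is best possible up to the constant when $h=2r$, $\gamma=(2q)^{-\binom h2}$ and $q\ge r^2$. Indeed, an improvement by an unbounded factor would carry over to~\eqref{eq:upper} and contradict the lower bound in Theorem~\ref{thm:multipartite}. A binomial random graph of the same clique density contains $K_r(t)$ already when $\ln n$ has order $rt\ln q$. Thus random graphs are not extremal for this problem, by a factor of order $h$.

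Some assumption on $k$ is needed in Theorem~\ref{thm:main}. The graph $K_{2^q}$ is a union of $q$ bipartite graphs, so $R^*_c(k;q)>2^q$ whenever $c(k-1)>k/2$. We have not tried to optimise how large $k$ must be, nor any of the constants.

Our results leave both ends of the range unresolved. We do not treat $1/q<c<2/q$, and we obtain nothing new for two colours. At the other end, the bounds in Theorem~\ref{thm:main} separate as $1-c$ approaches $1/q$. By monotonicity and the Erd\H{o}s--Szekeres bound, for every fixed $c\in[1-1/q,1)$ the exponent $\ln R^*_c(k;q)$ is between orders $qk$ and $qk\ln q$. A recent preprint~\cite{Pre26} announces that the larger order is correct for cliques. Is it also correct for every fixed $c\in[1-1/q,1)$ as $k\to\infty$, or does allowing a small proportion of missing edges save the factor $\ln q$?

\end{document}
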